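# The Calderón Projection: Sharp Continuity in the Operator Norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be an elliptic differential operator of order $d$ on a compact manifold $M$ with boundary $\Sigma$. As long as the dimensions of the spaces of inner solutions are fixed, we show that the Calderón projection and the Poisson operator are locally Lipschitz functions of $A$ for the norm $\|A\|_{d,0}+\|A^t\|_{d,0}$. No condition is put on the boundary values of the coefficients, and for continuity it suffices that $A^t$ stays bounded. For $d=1$ this covers the orthogonal Calderón projection in $L^2(\Sigma)$ and the Poisson operator from $L^2(\Sigma)$ to $L^2_{1/2}(M)$. We determine the Sobolev orders for which such results hold. We also show that the projection is continuous at $A$ if and only if $A$ and $A^t$ have the weak inner unique continuation property.

## 1. Introduction

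The subject of this paper is the dependence of the Calderón projection on the underlying operator. We (i) prove Lipschitz dependence in terms of interior operator norms alone, (ii) find the exact range of Sobolev orders in which this is possible, and (iii) characterize the points of continuity.

Below, $\|A\|_{d,0}$ is the norm of $A:L^2_d(M)\to L^2(M)$, $A^t$ is the formal adjoint, and UCP stands for the weak inner unique continuation property.

### 1.1. Earlier results

Booß-Bavnbek, Lesch and Zhu [BLZ, Theorem 7.2] treat first order operators such that $A$ and $A^t$ have UCP. They use a strong metric, which controls the tangential operator as well as $A$ and $A^t$. In that metric the Poisson operator $L^2(\Sigma)\to L^2_s(M)$ is continuous for $s<1/2$. The Calderón projection is continuous provided the sectorial projection of the tangential operator is. They leave open the endpoint $s=1/2$ and the removal of this proviso.

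The proviso was removed in [BCLZ] for a Fréchet topology involving all derivatives of the principal symbol.

The strongest result known to us is due to Booß-Bavnbek, Deng, Zhou and Zhu [BDZZ, Theorem 1.2]. For any order $d$, they prove continuity of the orthogonalized Calderón projection in all Sobolev norms. They assume that the spaces of inner solutions have constant dimensions, and that $A$, $A^t$ and the Green form on $\Sigma$ vary continuously in a scale of operator norms. For $d=1$, even the weakest of these conditions requires the symbol $J_0$ in the normal direction to vary continuously as a multiplier of $L^2_{1/2}(\Sigma)$.

### 1.2. In search of minimal hypotheses

Let $N^s(A)$ be the Cauchy data space, indexed so that the highest normal derivative lies in $L^2_s(\Sigma)$. We take the hypotheses above in turn.

**(Green)** For $0\le s\le 1/2$, no assumption on the Green form or on a tangential operator is needed. The space $N^s(A)$ and its Poisson operator are locally Lipschitz for $\|A\|_{d,0}+\|A^t\|_{d,0}$ (Theorem 5.1). This contains and strengthens both parts of [BLZ, Theorem 7.2], including the missing endpoint (Theorem 5.3).

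**(Adj)** For $0<s\le1/2$ the norm $\|A\|_{d,0}$ alone suffices. For $s=0$ it still gives Hölder continuity on sets where $\|A^t\|_{d,0}$ is bounded. This bound cannot be dropped (Theorem 6.1).

**(Range)** For $s\notin[0,1/2]$, continuity for $\|A\|_{d,0}+\|A^t\|_{d,0}$ fails already on the disc, for every $d$ (Theorem 6.1).

**(UCP)** Modulo operators of bounded finite rank, the Lipschitz dependence of the projection holds unconditionally. Exact continuity at $A$ holds if and only if $A$ and $A^t$ have UCP, even when only $C^\infty$-small perturbations are allowed (Theorem 5.2). UCP can fail [Pl].

### 1.3. The present approach

Section 2 fixes notation and extracts bounds on the coefficients from the operator norms.

In Section 3 we perturb the solution space in Sobolev spaces weighted by the distance to $\Sigma$. This is enough for $s>0$. Such spaces were used for $L^\infty$ perturbations of divergence form operators in [MMS] and [Ba]. Continuity for $s=1/2$ is essentially in [BDZZ, Section 3.1].

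Section 4 contains the main step, a trace theorem at the critical order $s=0$ which is uniform in the operator. Its proof uses a $T(b)$ argument in the tradition of [CJS] and [Sem]. Related $L^2$ estimates for divergence form systems are known when the coefficients are independent of the normal variable [AAM], or satisfy a Carleson condition in it [AA]. We assume neither.

Section 5 gives the main results. The passage from uniform bounds to Lipschitz bounds by holomorphy is borrowed from [AKM] and [AAM]. Section 6 gives the counterexamples.

## 2. Elliptic operators on manifolds with boundary

### 2.1. The general set-up

Let $M$ be a compact connected Riemannian manifold of dimension $n\ge2$ with smooth boundary $\Sigma\neq\emptyset$. Let $E,F$ be Hermitian bundles with connections. We write $\mathrm{Diff}^d$ for the differential operators of order at most $d\geq 1$ from $E$ to $F$, with coefficients smooth up to $\Sigma$, and $\mathrm{Ell}^d$ for the elliptic ones of order $d$.

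The norm of the Sobolev space $L^2_s$ is $\|\cdot\|_s$, and that of $\mathcal B(L^2_s,L^2_{s'})$ is $\|\cdot\|_{s,s'}$. On $M$, the space $L^2_{-1}$ is the dual of $L^2_{1,0}$, the sections in $L^2_1$ with zero trace. Put
$$\varrho u=(\nabla_\nu^ju|_\Sigma)_{j=0}^{d-1},\qquad \mathcal H^s=\bigoplus_{j=0}^{d-1}L^2_{s+d-1-j}(\Sigma,E).$$
The trace $\varrho:L^2_{s+d-1/2}(M,E)\to\mathcal H^s$ is bounded for $s>0$, but not for $s=0$.

For $A\in\mathrm{Ell}^d$ the spaces of inner solutions are
$$Z_{+,0}(A)=\{u\in L^2_d: Au=0,\ \varrho u=0\},\qquad Z_{-,0}(A)=Z_{+,0}(A^t).$$
Let $m_\pm(A)$ be their dimensions and $\pi_\pm(A)$ the $L^2$-orthogonal projections onto them. UCP for $A$ means $m_+(A)=0$. The *Cauchy data space* $N^s(A)$ is the closure in $\mathcal H^s$ of $\{\varrho u: u\in C^\infty,\ Au=0\}$.

We use three classical facts. For the first two see [Se1], [Se2] or [BDZZ, Section 2]. The third is the regularity theory of the strongly elliptic Dirichlet problem [LM].

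**(F1)** The spaces $Z_{\pm,0}(A)$ are finite-dimensional and consist of smooth sections. Moreover $A(L^2_d)=Z_{-,0}(A)^\perp$.

**(F2)** There is an operator $K$, bounded from $\mathcal H^s$ to $L^2_{s+d-1/2}(M,E)$ for all $s\ge-1/2$, with the following properties:

- $AK=0$.
- $\mathcal P=\varrho K$ is a pseudodifferential idempotent of order $0$ in the scale $\mathcal H^s$, with range $N^s(A)$, and $K\mathcal P=K$.
- $\ker(A|L^2_d)=KN^{1/2}(A)\oplus Z_{+,0}(A)$.
- The principal symbol of $\mathcal P$ depends continuously on that of $A$.

**(F3)** The Dirichlet problem for $AA^t$ has kernel $Z_{-,0}(A)$. Its generalized inverse $D$ maps $L^2_{-k}$ boundedly to $L^2_{2d-k}$ for $k=0,1$. Hence $G=A^tD$ maps $L^2_{-k}$ to $L^2_{d-k}$, and $AG=1-\pi_-(A)$.

**Definition 2.1.** Let $\Pi^s(A)$ be the orthogonal projection of $\mathcal H^s$ onto $N^s(A)$. The associated Poisson operator is $K^s(A)=(1-\pi_+(A))K\,\Pi^s(A)$.

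Thus $K^s(A)f$ is the solution with Cauchy data $\Pi^s(A)f$ that is orthogonal to the inner solutions. It does not depend on the choice of $K$. For $d=1$, $\Pi^0(A)$ is the orthogonal Calderón projection in $L^2(\Sigma,E)$.

### 2.2. Norms on the space of operators

For $V\in\mathrm{Diff}^d$ put $\|V\|_*=\|V\|_{d,0}+\|V^t\|_{d,0}$. Fix $\theta\in[0,1/2)$ once and for all, and define
$$p_s(V)=\|V\|_{d,0}\quad(0<s\le \tfrac12),\qquad p_0(V)=\inf\sum_k\|V_k\|_{d,0}^{\theta}\|V_k\|_*^{1-\theta}.$$
The infimum runs over all finite decompositions $V=\sum V_k$. Then $p_0$ is a norm, and
$$\|V\|_{d,0}\le p_0(V)\le\|V\|_{d,0}^\theta\|V\|_*^{1-\theta}\le\|V\|_*.\tag{2.1}$$
For $\theta=0$ it is simply $\|\cdot\|_*$.

Constants $C$ may depend on $s$, $\theta$ and a fixed reference operator $A$. They never depend on the perturbation $V$.

In a chart with orthonormal frames write $V=\sum_{|\alpha|\le d}c_\alpha\partial^\alpha$. The letter $\beta$ will always denote a multi-index of length $d-1$. Put
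$$a_{j\beta}=\frac{\beta_j+1}{d}\,c_{\beta+e_j},\qquad q_\beta=\sum_j\partial_ja_{j\beta}.$$
Then
$$Vw=\sum_{j,\beta}\partial_j(a_{j\beta}\partial^\beta w)-\sum_\beta q_\beta\partial^\beta w+\sum_{|\alpha|<d}c_\alpha\partial^\alpha w.\tag{2.2}$$

**Lemma 2.2.** *Let $Q$ be a cube of side $r\le1$ in a fixed compact part of a chart. It may touch $\Sigma$. Then*
$$\|c_\alpha\|_{L^2(Q)}\le C\|V\|_{d,0}\,r^{n/2+|\alpha|-d},\qquad \|q_\beta\|_{L^2(Q)}\le C\|V\|_*\,r^{n/2-1}.$$
*In particular $|c_\alpha|\le C\|V\|_{d,0}$ for $|\alpha|=d$, so $\mathrm{Ell}^d$ is open for $\|\cdot\|_{d,0}$.*

*Proof.* Let $z_0$ be the centre of $Q$, let $\eta_Q$ be a cut-off at scale $r$ equal to $1$ on $Q$, and let $e$ be a unit vector. The section $u=\eta_Q(z-z_0)^\alpha e$ satisfies $\|u\|_d\le Cr^{n/2+|\alpha|-d}$. On $Q$,
$$Vu=\alpha!\,c_\alpha e+\sum_{\gamma<\alpha}\frac{\alpha!}{(\alpha-\gamma)!}(z-z_0)^{\alpha-\gamma}c_\gamma e.$$
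The first estimate follows by induction on $|\alpha|$, and the pointwise bound by letting $r\to0$.

The coefficient of $\partial^\beta$ in $V^t$ is $(-1)^{d-1}(c_\beta-d\,q_\beta)^*$, plus fixed smooth multiples of the $c_\alpha^*$ with $|\alpha|=d$. Applying the first estimate to $V$ and to $V^t$ gives the second. ∎

## 3. Solution spaces in weighted norms

Fix $A\in\mathrm{Ell}^d$, with $K,\mathcal P,G$ as above and $\pi=\pi_-(A)$. Let $x$ be a smooth function on $M$ that is positive in the interior and equals the distance to $\Sigma$ near $\Sigma$. For $0\le\tau\le1$ put
$$Y_\tau=\{f:x^\tau f\in L^2\},\qquad X_\tau=\{u\in L^2_{d-1}:\nabla^du\in Y_\tau\},$$
with the natural norms. Note that $X_0=L^2_d$.

**Lemma 3.1.** *For $0\le\tau\le1$:*

*(a) $X_\tau\subset L^2_{d-\tau}$ continuously.*

*(b) $\|Vu\|_{Y_\tau}\le C\|V\|_{d,0}\|u\|_{X_\tau}$ for all $V\in\mathrm{Diff}^d$.*

*(c) The maps $\pi:Y_\tau\to L^2$, $G:Y_\tau\to X_\tau$ and $K:\mathcal H^{1/2-\tau}\to X_\tau$ are bounded.*

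*Proof.* (a) Let $0<\tau<1$. After localization it suffices to show $\|w\|_{1-\tau}\le C(\|w\|_0+\|x^\tau\nabla w\|_0)$ in a half-space. Put $w_r(x,y)=w(x+r,y)$. Hardy's inequality gives
$$\|w-w_r\|_0+r\|\nabla w_r\|_0\le C\|\min(x,r)\nabla w\|_0.$$
Since $\int_0^\infty\min(x,r)^2r^{2\tau-3}dr=c_\tau x^{2\tau}$, the claim follows from the description of $L^2_{1-\tau}$ by the $K$-method of interpolation.

(b) Let $M_r=\{x\ge r\}$. For $0<r\le r_0$ there are uniformly bounded extension operators $L^2_d(M_r)\to L^2_d(M)$. Because $V$ is local,
$$\|Vu\|^2_{L^2(M_r)}\le C\|V\|^2_{d,0}\|u\|^2_{L^2_d(M_r)}.$$
For $\tau>0$, multiply by $2\tau r^{2\tau-1}$ and integrate over $0<r<r_0$. The case $\tau=0$ is trivial.

(c) The case $\tau=0$ is contained in (F2) and (F3). For $\tau=1$ we use the interior estimate
$$\|x\nabla^du\|_0\le C(\|u\|_{d-1}+\|xAu\|_0).\tag{3.1}$$
To prove it, let $Q$ be a Whitney cube of side $r$. Apply the elliptic estimate for the top order part of $A$ to $\eta_Q(u-P)$, where $P$ is a polynomial of degree at most $d-2$ (zero if $d=1$). For suitable $P$, Poincaré's inequality yields
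$$r\|\nabla^du\|_{L^2(Q)}\le C\bigl(r\|Au\|_{L^2(2Q)}+\|u\|_{L^2_{d-1}(2Q)}\bigr).$$
Squaring and summing over $Q$ gives (3.1).

By Hardy's inequality, $Y_1\subset L^2_{-1}$. As $Z_{-,0}(A)\subset L^2_{1,0}$, the map $\pi$ is bounded from $Y_1$ to $L^2$. Now (F2), (F3) and (3.1) give the case $\tau=1$. The remaining cases follow by interpolating $\nabla^dG$ and $\nabla^dK$, since $[Y_0,Y_1]_\tau=Y_\tau$. ∎

Put $W=W(V)=1+GV$. If $\|V\|_{d,0}$ is small, Lemma 3.1 shows that $W$ is invertible on $X_\tau$ by the Neumann series. The inverses for different $\tau$ are compatible, and they are Lipschitz in $V$. On $L^2_d$ we have $\pi A=0$, hence
$$AW=(1-\pi)(A+V).\tag{3.2}$$

## 4. A uniform trace theorem

**Theorem 4.1.** *Let $A\in\mathrm{Ell}^d$. There are $\delta,C>0$ such that*
$$\|\varrho u\|_{\mathcal H^0}\le C\bigl(\|u\|_{d-1/2}+\|(A+V)u\|_0\bigr)$$
*for all $u\in L^2_d(M,E)$ and all $V$ with $p_0(V)<\delta$.*

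For a single operator this is classical. What matters is that $C$ does not depend on $V$, although on $\Sigma$ the leading coefficients of $V$ are controlled only in the supremum norm.

### 4.1. A square function lemma

**Lemma 4.2.** *There are $\delta_0,C>0$, depending only on $m$ and $N$, with the following property. Let $b$ be an $N\times N$ matrix function on $\mathbb R^m$ with $\|b-1\|_\infty\le\delta_0$, and let $g\in L^2(\mathbb R^m,\mathbb C^N)$. Suppose that for each $i\ge0$ there are $h_i\in L^2_1$ and $\varepsilon_i\geq 0$ such that*
$$2^{-i}\|h_i\|_1\le\varepsilon_i,\qquad |\langle b(g-h_i),\phi\rangle|\le\varepsilon_i\|\phi\|_0\tag{4.1}$$
*whenever $\operatorname{supp}\hat\phi\subset\{|\xi|\le2^i\}$. Then $\|g\|_0^2\le C\sum_i\varepsilon_i^2$.*

*Proof.* Choose a real smooth function $\kappa$ supported in $|\xi|\le1$ and equal to $1$ for $|\xi|\le1/2$. Let $P_i$ be the Fourier multiplier $\kappa(2^{-i}\xi)$, and put $Q_i=P_i-P_{i-1}$ for $i\ge1$. We use two standard inequalities:
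$$\|f\|_0^2\le C\Bigl(\|P_0f\|_0^2+\sum_{i\ge1}\|Q_if\|_0^2\Bigr),\qquad
\sum_{i\ge1}\bigl\||Q_ia|\,|P_if|\bigr\|_0^2\le C\|a\|_\infty^2\|f\|_0^2.\tag{4.2}$$
The first is Plancherel's theorem. The second is the Carleson measure estimate for bounded functions [St, II.2 and IV.4].

Put $f=bg$. Let $R$ be $P_i$ or $Q_i$, with convolution kernel $k$. By (4.1), $\|R(b(g-h_i))\|_0\le C\varepsilon_i$. Also
$$\|R(bh_i)-(Rb)h_i\|_0\le\|b\|_\infty\int|k(z)|\,\|h_i(\cdot-z)-h_i\|_0\,dz\le C\varepsilon_i.$$
Therefore
$$\|P_if-(P_ib)h_i\|_0\le C\varepsilon_i,\qquad\|Q_if-(Q_ib)h_i\|_0\le C\varepsilon_i.$$
For small $\delta_0$ we have $|P_ib-1|\le1/2$. Eliminating $h_i$ gives
$$\|Q_if\|_0\le2\bigl\||Q_ib|\,|P_if|\bigr\|_0+C\varepsilon_i.$$
Moreover $\|P_0f\|_0\le C\varepsilon_0$ and $Q_ib=Q_i(b-1)$. So (4.2) yields
$$\|f\|_0^2\le C\delta_0^2\|f\|_0^2+C\sum\varepsilon_i^2.$$
For small $\delta_0$ the first term on the right can be absorbed. ∎

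### 4.2. Proof of Theorem 4.1

Let $A'=A+V$ and $\delta\le1$, so that $\|A'\|_{d,0}\le p_0(A')\le C$.

*Step 1. Localization.* The usual trace theorem controls all derivatives of order at most $d-2$, in the norms required for $\mathcal H^0$. It remains to treat those of order $d-1$.

Take a boundary chart onto $\mathbb R^n_+=\{(x,y):x\ge0\}$, with $\partial_1=\partial_x$, and a real function $\chi\in C_0^\infty(\mathbb R^{n-1})$. Write $\mathrm jw=(\partial^\beta w|_{x=0})_\beta$. We have to bound $g=\chi\,\mathrm ju$ in $L^2$.

Let $\Omega=[0,1]\times\operatorname{supp}\chi$. Choose $\tilde u\in L^2_d(\mathbb R^n)$ which agrees with $u$ near $\Omega$ in $\mathbb R^n_+$ and satisfies $\|\tilde u\|_{d-1/2}\le C\|u\|_{d-1/2}$.

*Step 2. The matrix $b$.* Let $\beta_0=(d-1)e_1$, and let $a_{j\beta},q_\beta,c_\alpha$ be the coefficients of $A'$ in (2.2). Define a matrix function $b(A')$ of $y$ by
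$$(b(A')\zeta)_{\beta_0}=\sum_\beta a_{1\beta}(0,y)\zeta_\beta,\qquad (b(A')\zeta)_\beta=\zeta_\beta\quad(\beta\ne\beta_0).$$
The entry $a_{1\beta_0}$ is the coefficient of $\partial_x^d$. By ellipticity, $b(A)$ is therefore smooth and invertible.

Put $b=b(A)^{-1}b(A')$ on $\operatorname{supp}\chi$ and $b=1$ elsewhere. By Lemma 2.2, $\|b-1\|_\infty\le\delta_0$ if $\delta$ is small.

*Step 3. Frequency decomposition.* For $r=2^{-i}$ write $\tilde u=u_i+w_i$, where $u_i$ is the part with frequencies $|\xi|\le1/r$. Put
$$\omega_i=\|A'u\|_0+\|u_i\|_d+r^{\theta-1}\|w_i\|_{d-1+\theta}.$$
Since $\theta<1/2$, Plancherel's theorem and summation of geometric series give
$$\sum_{i\ge0}2^{-i}\omega_i^2\le C\bigl(\|A'u\|_0^2+\|u\|^2_{d-1/2}\bigr).\tag{4.3}$$
Using the Fourier support of $w_i$, and $A'w_i=A'u-A'u_i$ on $\Omega$, we also have
$$\|w_i\|_k\le r^{d-k}\omega_i\quad(0\le k\le d-1+\theta),\qquad\|A'w_i\|_{L^2(\Omega)}\le C\omega_i.\tag{4.4}$$

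We shall verify (4.1) with $h_i=\chi\,\mathrm ju_i$ and $\varepsilon_i=Cr^{1/2}\omega_i$. The theorem then follows from Lemma 4.2 and (4.3).

We use the elementary inequality
$$\|f(0,\cdot)\|_0\le C(r^{-1/2}\|f\|_0+r^{1/2}\|f\|_1).\tag{4.5}$$
Applied to the derivatives of $u_i$, it gives $r\|h_i\|_1\le Cr^{1/2}\|u_i\|_d$. This is the first condition in (4.1).

*Step 4. Test functions.* Let $\|\phi\|_0=1$ and $\operatorname{supp}\hat\phi\subset\{|\xi|\le1/r\}$. Put $w=w_i$ and $\psi=\chi\,(b(A)^{-1})^*\phi$. Then $\|\psi\|_k\le C_kr^{-k}$ for all $k\geq 0$, and
$$\langle b(g-h_i),\phi\rangle=\sum_{\beta\ne\beta_0}\langle\partial^\beta w,\psi_\beta\rangle_{x=0}+\Bigl\langle\sum_\beta a_{1\beta}\partial^\beta w,\psi_{\beta_0}\Bigr\rangle_{x=0}.$$
All pairings here refer to Lebesgue measure.

If $\beta\ne\beta_0$, then $\partial^\beta$ contains a tangential derivative, which we move to $\psi_\beta$. By (4.4) and (4.5) the term is at most
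$$Cr^{-1}(r^{-1/2}\|w\|_{d-2}+r^{1/2}\|w\|_{d-1})\le Cr^{1/2}\omega_i.$$

For the last term, take a smooth $\eta$ supported in $[0,1)$ with $\eta(0)=1$, and put $v=\eta(x/r)\psi_{\beta_0}(y)$. Then $\|v\|_0\le Cr^{1/2}$ and $\|\nabla v\|_0\le Cr^{-1/2}$. By (2.2) and integration by parts over $\mathbb R^n_+$, the last term equals
$$-\langle A'w,v\rangle-\sum_{j,\beta}\langle a_{j\beta}\partial^\beta w,\partial_jv\rangle+\sum_{|\alpha|<d}\langle\partial^\alpha w,c_\alpha^*v\rangle-\sum_\beta\langle\partial^\beta w,q_\beta^*v\rangle.\tag{4.6}$$
The first two expressions are $O(r^{1/2}\omega_i)$, by (4.4) and the boundedness of the $a_{j\beta}$.

For the third, tile $\mathbb R^{n-1}$ by cubes $Q$ of side $r$. Sobolev's inequality on each cube gives
$$\sum_Qr^{n-1}\sup_Q|\psi|^2\le C\sum_{k\le n}r^{2k}\|\psi\|_k^2\le C.$$
Lemma 2.2 on the cubes $[0,r]\times Q$ now yields $\|c_\alpha^*v\|_0\le Cr^{1/2+|\alpha|-d}$. By (4.4), the third expression is also $O(r^{1/2}\omega_i)$.

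*Step 5. The divergence term.* For the moment let $a_{j\beta},q_\beta$ belong to an arbitrary $B\in\mathrm{Diff}^d$. The tiling argument gives
$$\|q_\beta^*v\|_0\le C\|B\|_*r^{-1/2}.$$
For $h\in L^2_{1,0}(\mathbb R^n_+)$, integration by parts and Hardy's inequality give
$$|\langle h,q_\beta^*v\rangle|\le C\|B\|_{d,0}\bigl(\|\nabla h\|_0\|v\|_0+\|h/x\|_0\|x\nabla v\|_0\bigr)\le C\|B\|_{d,0}\,r^{1/2}\|h\|_1.$$
Since $\theta<1/2$, we have $[L^2,L^2_{1,0}]_\theta=L^2_\theta(\mathbb R^n_+)$ [LM, Chapter 1, §11]. Hence, for all $h\in L^2_\theta$,
$$|\langle h,q_\beta^*v\rangle|\le C\|B\|_{d,0}^\theta\|B\|_*^{1-\theta}\,r^{\theta-1/2}\|h\|_\theta.$$
As $q_\beta$ is additive in $B$, we may replace the product of the two norms by $p_0(B)$.

Now take $B=A'$ and $h=\partial^\beta w$. By (4.4), the last expression in (4.6) is $O(r^{1/2}\omega_i)$. This proves the second condition in (4.1), and with it the theorem. ∎

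## 5. Parameter dependence

We now state the main results.

**Theorem 5.1.** *Let $A\in\mathrm{Ell}^d$ and $0\le s\le1/2$. There are $C>0$ and a $p_s$-ball $\mathcal U\subset \mathrm{Ell}^d$ centred at $A$ with the following properties.*

*(a) If $A',A''\in\mathcal U$ and $m_\pm(A')=m_\pm(A'')=m_\pm(A)$, then*
$$\|\Pi^s(A')-\Pi^s(A'')\|_{\mathcal B(\mathcal H^s)}+\|K^s(A')-K^s(A'')\|_{\mathcal B(\mathcal H^s,\,L^2_{s+d-1/2})}\le C\,p_s(A'-A'').$$
*If $m_\pm(A)=0$, the condition on the dimensions holds automatically.*

*(b) On all of $\mathcal U$ there is a $p_s$-Lipschitz family of orthogonal projections $\widetilde\Pi(A')$ such that $\Pi^s(A')-\widetilde\Pi(A')$ has rank at most $m_+(A)+m_-(A)$.*

By (2.1), the dependence for $s=0$ is Lipschitz for $\|\cdot\|_*$. On sets where $\|A^t\|_{d,0}$ is bounded, it is Hölder for $\|\cdot\|_{d,0}$ with every exponent below $1/2$. For formally selfadjoint operators it is Lipschitz for $\|\cdot\|_{d,0}$.

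**Theorem 5.2.** *Let $A\in\mathrm{Ell}^d$ and $0\le s\le1/2$. The following are equivalent:*

1. *$A$ and $A^t$ have UCP.*
2. *$\Pi^s:\mathrm{Ell}^d\to\mathcal B(\mathcal H^s)$ is continuous at $A$ for $p_s$.*
3. *$\Pi^s$ is continuous at $A$ for the $C^\infty$ topology of the coefficients.*

For $d=1$ write $A=J_x(\partial_x+B_x)$ near $\Sigma$. Let $T:E|_\Sigma\to F|_\Sigma$ be a smooth bundle map with $J_0^tT>0$. Define $C_+(A,T)$ as the projection onto $N^0(A)$ along $T^{-1}N^0(A^t)$, and put $K_+(A,T)=K^0(A)C_+(A,T)$. These are the operators of [BLZ, Definition 5.9 and Proposition 5.12]. We do not need the commutator condition on $T$ imposed there.

**Theorem 5.3.** *Let $d=1$, and consider pairs $(A,T)$ with fixed $m_\pm(A)$.*

*(a) For $0\le s\le1/2$, the operators $C_+\in\mathcal B(L^2_s(\Sigma))$ and $K_+\in\mathcal B(L^2_s(\Sigma),L^2_{s+1/2}(M))$ are locally Lipschitz for $\|A\|_*+\|T\|_{s,s}$.*

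*(b) For $-1/2\le s<0$, the operator $C_+\in\mathcal B(L^2_s(\Sigma))$ is locally Lipschitz for $\|A\|_*+\|T\|_{s,s}+\|J_0\|_{s,s}$.*

**Remark 5.4.** The norm in (a) is dominated by the weak metric $d_0$ of [BLZ, Definition 7.1].

Convergence in their strong metric implies convergence in (b). Indeed, their expansion of $A^t$ near $\Sigma$, applied to sections independent of $x$, shows that $B_0^tJ_0^t$ converges in $\|\cdot\|_{1,0}$. So does $B_0^t$. For $\lambda$ in the resolvent set of the limit of $B_0^t$, it follows that
$$J_0^t=(B_0^t-\lambda)^{-1}(B_0^tJ_0^t-\lambda J_0^t)$$
converges in $\|\cdot\|_{1,1}$. Thus [BLZ, Theorem 7.2] holds at the endpoint and without any hypothesis on sectorial projections.

### 5.1. A holomorphic family of boundary operators

Fix $A$ and $s$, and write $A'=A+V$. On $\mathcal H^{1/2}$ define $S(V)=\varrho W^{-1}K$. Then $S(0)=\mathcal P$ and $S(V)\mathcal P=S(V)$.

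**Proposition 5.5.** *On a $p_s$-ball about $0$, the maps*
$$V\mapsto W^{-1}K\in\mathcal B(\mathcal H^s,L^2_{s+d-1/2}),\qquad V\mapsto S(V)\in\mathcal B(\mathcal H^s)$$
*are Lipschitz.*

*Proof.* The first claim is Lemma 3.1 with $\tau=1/2-s$. For $s>0$ the second follows from the usual trace theorem.

Let $s=0$ and $f\in\mathcal H^{1/2}$. Then $u=W^{-1}Kf$ lies in $L^2_d$, and $\|u\|_{X_{1/2}}\le C\|f\|_{\mathcal H^0}$. By (3.2), $A'u=\pi A'u=\pi Vu$. Lemma 3.1 therefore gives
$$\|u\|_{d-1/2}+\|A'u\|_0\le C\|f\|_{\mathcal H^0}.$$
By Theorem 4.1, $S(V)$ is uniformly bounded in $\mathcal B(\mathcal H^0)$ on some ball $p_0(V)<\delta$.

Let $p_0(V_0),p_0(V_1)<\delta/3$ and $f,f'\in\mathcal H^{1/2}$. The function
$$\zeta\mapsto\langle S(V_0+\zeta(V_1-V_0))f,f'\rangle_{\mathcal H^0}$$
is holomorphic, because the Neumann series for $W^{-1}$ converges in $\mathcal B(L^2_d)$. It is bounded by $C\|f\|_{\mathcal H^0}\|f'\|_{\mathcal H^0}$ on the disc of radius $2\delta/(3p_0(V_1-V_0))>1$. The Schwarz lemma gives
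$$\|S(V_1)-S(V_0)\|_{\mathcal B(\mathcal H^0)}\le C\,p_0(V_1-V_0).\qquad∎$$

Put $U=U(V)=S(V)+1-\mathcal P$, so that $U(0)=1$. On a smaller ball, $U$ is invertible on both $\mathcal H^s$ and $\mathcal H^{1/2}$, with compatible Lipschitz inverses.

### 5.2. Identification of the Cauchy data spaces

**Lemma 5.6.** *For $V$ in this ball:*

*(a) $m_-(A')\le m_-(A)$. If equality holds, then $m_+(A')\le m_+(A)$.*

*(b) If both equalities hold, then $\ker (A'|L^2_d)=W^{-1}\ker (A|L^2_d)$ and $N^s(A')=UN^s(A)$.*

*(c) In general, $N^s(A')$ and $UN^s(A)$ lie in a common closed subspace, with codimensions at most $m_-(A)$ and $m_+(A)$ respectively.*

*Proof.* We first work in $L^2_d$ and $\mathcal H^{1/2}$. Let $\mathcal K=W^{-1}\ker A$. By (3.2), the operator $(1-\pi)A'$ has kernel $\mathcal K$ and range $\ker\pi$. Hence
$$\operatorname{im}A'+\operatorname{im}\pi=L^2,\qquad \operatorname{im}A'\cap\operatorname{im}\pi=A'\mathcal K.$$
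With (F1) this gives
$$\dim(\mathcal K/\ker A')=\dim A'\mathcal K=m_-(A)-m_-(A').\tag{5.1}$$

By (F2), the subspace $W^{-1}KN^{1/2}(A)$ has codimension $m_+(A)$ in $\mathcal K$. Since $U$ is invertible, $\varrho$ maps this subspace injectively onto $UN^{1/2}(A)$. Therefore
$$\dim\bigl(\varrho\mathcal K/UN^{1/2}(A)\bigr)=m_+(A)-\dim(\mathcal K\cap\ker\varrho).\tag{5.2}$$

If $m_-(A')=m_-(A)$, then $\mathcal K=\ker A'$ and $\mathcal K\cap\ker\varrho=Z_{+,0}(A')$. All claims for $s=1/2$ now follow from (5.1) and (5.2), with $\varrho\mathcal K$ as the common subspace. For other $s$, take closures in $\mathcal H^s$. ∎

### 5.3. Proof of Theorem 5.1

The idempotent $P=U\mathcal PU^{-1}$ is Lipschitz in $V$ and has range $UN^s(A)$. The orthogonal projection onto this range is
$$\widetilde\Pi(A')=P(P+1-P^*)^{-1};$$
see [BLZ, Lemma 3.5]. It is Lipschitz on a smaller ball. Lemma 5.6 now gives (b), the estimate for $\Pi^s$ in (a), and the last sentence of (a).

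Suppose $m_\pm(A')=m_\pm(A)$. For $f\in N^{1/2}(A')$, the section $W^{-1}KU^{-1}f$ solves $A'u=0$ and has Cauchy data $f$. By density,
$$K^s(A')=(1-\pi_+(A'))\,W^{-1}KU^{-1}\,\Pi^s(A').$$
It remains to control $\pi_+(A')$. Consider
$$I(V)=(1-W^{-1}KU^{-1}\varrho)W^{-1}:Z_{+,0}(A)\to L^2_d.$$
This map is Lipschitz in $V$ and takes values in $Z_{+,0}(A')$. At $V=0$ it is the inclusion. For small $V$ it is therefore injective, and hence onto $Z_{+,0}(A')$.

Taking adjoints in $L^2$, we get $\pi_+(A')=I(I^*I)^{-1}I^*$. This is Lipschitz in $\mathcal B(L^2,L^2_d)$, which completes the proof. ∎

### 5.4. Proof of Theorem 5.2

Theorem 5.1 gives (1)⇒(2), and (2)⇒(3) is clear. Assume (3). We approximate $A$ by operators with real analytic coefficients and apply Hurwitz's theorem.

*Step 1. Analytic operators.* Embed $M$ in a closed manifold and extend the bundles. Give the manifold and the bundles real analytic structures. The complex vector space $\mathcal A$ of restrictions to $M$ of operators with analytic coefficients is $C^\infty$-dense in $\mathrm{Diff}^d$ ([Gr], [Hi]).

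Every elliptic $A'\in\mathcal A$ has $m_\pm(A')=0$. Indeed, an inner solution extended by zero solves an analytic elliptic equation in a connected neighbourhood of $M$. So it is analytic, and it vanishes identically. The same argument applies to the transposed operator, which acts on density-valued sections of $F^*$ and differs from $A'^t$ only by smooth bundle identifications.

*Step 2. A family of Fredholm operators.* With $\mathcal P$ belonging to $A$, put
$$L(A')=(A',\mathcal P\varrho):L^2_d(M,E)\to L^2(M,F)\oplus N^{1/2}(A).$$
By (F1) and (F2), $L(A)$ is Fredholm, with kernel $Z_{+,0}(A)$ and cokernel of dimension $m_-(A)$. We must show that it is invertible.

Let $\mathcal P'$ denote the idempotent of (F2) for $A'$. Choose a convex balanced $C^\infty$-neighbourhood $\mathcal V$ of $0$ such that, for $A'\in A+\mathcal V$:

- $A'$ is elliptic, and $L(A')$ is Fredholm with the same index as $L(A)$;
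- $1+\mathcal P-\mathcal P'$ is elliptic, which is possible by (F2);
- $\mathcal P:N^s(A')\to N^s(A)$ is bijective, which is possible by (3).

We claim that $L(A')$ is invertible for $A'\in\mathcal A\cap(A+\mathcal V)$. It is injective by the third property and $m_+(A')=0$.

Given $f\in N^{1/2}(A)$, there is $f'\in N^s(A')$ with $\mathcal Pf'=f$. Then $(1+\mathcal P-\mathcal P')f'=f$, so $f'\in N^{1/2}(A')$ by elliptic regularity. Since $m_-(A')=0$ as well, $L(A')$ is onto. This proves the claim, and in particular $\operatorname{ind}L(A)=0$.

*Step 3. Passage to the limit.* Choose $R$ of finite rank such that $L(A)+R$ is invertible. After shrinking $\mathcal V$, the function
$$\Delta(A')=\det\bigl(1-R(L(A')+R)^{-1}\bigr)$$
is continuous on $A+\mathcal V$ and holomorphic on complex lines. It vanishes exactly where $L(A')$ is not invertible.

Take $A_*$ and $A_k$ in $\mathcal A\cap(A+\frac15\mathcal V)$ with $A_k\to A$. The functions $\Delta((1-\zeta)A_k+\zeta A_*)$ have no zeros in $|\zeta|<2$. They converge locally uniformly to $\Delta((1-\zeta)A+\zeta A_*)$, which is nonzero at $\zeta=1$. By Hurwitz's theorem $\Delta(A)\ne0$, so $L(A)$ is invertible. ∎

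### 5.5. Proof of Theorem 5.3

We have $N^0(A)^\perp=J_0^tN^0(A^t)$ by [BLZ, Proposition 5.12]. Hence $C_+=C_+(A,T)$ is the orthogonal projection onto $N^0(A)$ for the scalar product $\langle H\cdot,\cdot\rangle$, where $H=J_0^tT$. It is thus the orthogonalization of $\mathcal P$ for that scalar product, and so it is pseudodifferential. Moreover
$$C_+=H^{-1}C_+^*H.\tag{5.3}$$

(a) Let $U'$ be the operator of Subsection 5.1 for $A^t$ and the perturbation $V^t$. For $(A',T')$ near $(A,T)$ put
$$\Phi=UC_++T'^{-1}U'T(1-C_+).$$
This operator is Lipschitz in $\mathcal B(L^2_s)$ and equals $1$ at $(A,T)$. By Lemma 5.6 it maps $N^s(A)$ onto $N^s(A')$, and $T^{-1}N^s(A^t)$ onto $T'^{-1}N^s(A'^t)$.

Therefore $C_+(A',T')=\Phi C_+\Phi^{-1}$ is Lipschitz. By Theorem 5.1, so is $K_+(A',T')=K^s(A')C_+(A',T')$.

(b) For bundle maps, the norms $\|T\|_{s,s}$ and $\|T^t\|_{s,s}=\|T\|_{-s,-s}$ are equivalent, as one sees entry by entry in local frames. The claim follows from (5.3) and part (a) for $-s$. ∎

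## 6. Sharpness

Let $M$ be the closed unit disc and $A=\bar\partial\,\partial^{d-1}$. Then $m_\pm(A)=0$.

**Theorem 6.1.** *(a) If $s\notin[0,1/2]$, then $\Pi^s$ is not continuous at $A$ for $\|\cdot\|_*$.*

*(b) $\Pi^0$ is not continuous at $A$ for $\|\cdot\|_{d,0}$, nor even for the supremum norm of the coefficients.*

Together with Theorem 5.1, this shows that $\Pi^s$ is continuous at $A$ for $\|\cdot\|_{d,0}$ exactly when $0<s\le1/2$. For $\|\cdot\|_*$ it is continuous exactly when $0\le s\le1/2$.

*Proof.* Let $\Theta:\mathcal H^s\to L^2_s(S^1)$ be the bounded operator with $\Theta\varrho u=\partial^{d-1}u|_{S^1}$. Elements of $\Theta N^s(A)$ have no negative Fourier modes. Writing $\hat w(j)$ for the Fourier coefficients of $w|_{S^1}$, Stokes' theorem gives
$$\int_M\bar\partial w=\pi\hat w(-1),\qquad\int_M\partial w=\pi\hat w(1).\tag{6.1}$$

*Part (a) for $s>1/2$.* For $k\geq d$ let $\varepsilon=k^{-s}$ and $V_k=-\varepsilon k\bar z^{k-1}\partial^{d-1}$. Then $V_k^t=\pm\varepsilon kz^{k-1}\bar\partial^{d-1}$. Since $\|z^{k-1}w\|_0\le Ck^{-1/2}\|w\|_1$, we have $\|V_k\|_*\le Ck^{1/2-s}\to0$. The function
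$$u_k=\frac1{(d-1)!}\Bigl(z^{d-1}+(|z|^2-1)^{d-1}\bar z^{1-d}\bigl(e^{\varepsilon\bar z^k}-1\bigr)\Bigr)$$
satisfies $\partial^{d-1}u_k=e^{\varepsilon\bar z^k}$, and hence $(A+V_k)u_k=0$.

The traces of order less than $d-1$ of the second summand vanish, so $\varrho u_k$ is bounded in $\mathcal H^s$. But $\Theta\varrho u_k$ contains the mode $\varepsilon\bar z^k$, whose $L^2_s$-norm is bounded below. Thus $\varrho u_k$ keeps a positive distance from $N^s(A)$.

*Part (a) for $s<0$.* Let $\varepsilon=1/\log k$ and $V_k=-\varepsilon\bar z^k\partial^d$. Then $V_k^t=\pm\varepsilon z^k\bar\partial^d$, so $\|V_k\|_*\le C\varepsilon\to0$.

If $(A+V_k)u=0$, then $w=\partial^{d-1}u$ satisfies $\bar\partial w=\partial(\varepsilon\bar z^kw)$. By (6.1), the functional
$$\ell_k(f)=\varepsilon\,\widehat{\Theta f}(k+1)-\widehat{\Theta f}(-1)$$
vanishes on $N^s(A+V_k)$. Its norm on $\mathcal H^s$ is $O(\varepsilon k^{-s})$.

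The solution $u=\frac{(k+1)!}{(k+d)!}z^{k+d}$ of $Au=0$ has $\|\varrho u\|_{\mathcal H^s}=O(k^s)$ and $\ell_k(\varrho u)=\varepsilon$. So the distance from $\varrho u$ to $N^s(A+V_k)$ is at least a fixed multiple of $\|\varrho u\|_{\mathcal H^s}$.

*Part (b).* Let $V_\mu=-\mu\partial^d$ with $\mu\in C_0^\infty(M\setminus\Sigma)$. Suppose that $\Pi^0(A+V_\mu)\to\Pi^0(A)$ as $\|\mu\|_\infty\to0$. Then there is $\delta>0$ such that
$$\|g\|_{\mathcal H^0}\le2\|\mathcal Pg\|_{\mathcal H^0}\qquad\text{for } g\in N^0(A+V_\mu),\ \|\mu\|_\infty\le\delta.$$
We may assume that the operators $L(A+V_\mu)$ of Subsection 5.4 are invertible for these $\mu$.

Let $f$ be a polynomial in $z$, and let $u_0$ be its $(d-1)$-fold primitive with zero constants of integration. Then $\|\varrho u_0\|_{\mathcal H^0}\le C\|f\|_{L^2(S^1)}$. For $|\zeta|<1$ put
$$u_\zeta=L(A+\zeta V_\mu)^{-1}(0,\varrho u_0),\qquad w_\zeta=\partial^{d-1}u_\zeta .$$
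By (6.1), the holomorphic function
$$\zeta\mapsto\zeta\int_M\mu\,\partial w_\zeta=\pi\hat w_\zeta(-1)$$
is bounded by $C\|f\|_{L^2(S^1)}$. So is its derivative at $0$, which is $\int_M\mu f'$. Taking the supremum over $\mu$ gives
$$\|f'\|_{L^1(M)}\le C\delta^{-1}\|f\|_{L^2(S^1)}.$$

This fails for $f=\sum_{j=1}^mz^{2^j}$, where the right side is $O(\sqrt m)$. Indeed, the mean of $|f'|$ over $|z|=r$ is at least $2^jr^{2^j-1}$ for each $j$. Integrating over the disjoint intervals $1-2^{-j}<r<1-2^{-j-1}$ gives $\|f'\|_{L^1(M)}\ge\pi m/4$. ∎

**Remark 6.2.** (1) For $d=1$, the sequence used for $s<0$ converges in $\|\cdot\|_*$, so Theorem 5.1 applies to it. Its Green forms are unbounded in $\|\cdot\|_{1/2,1/2}$. Our hypotheses are therefore strictly weaker than those of [BLZ] and [BDZZ].

The same sequence shows that the orthogonal Calderón projection is not $\|\cdot\|_*$-continuous in $\mathcal B(L^2_s)$ for any $s\ne0$, since by selfadjointness its norms for $s$ and $-s$ agree.

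(2) For $d\ge2$, the orthogonalization in [BDZZ] takes place at $s=(1-d)/2$. By Theorem 6.1 some additional hypothesis, such as theirs on the Green form, is needed there. We prove no positive result for $d\ge2$ and $s<0$.

(3) Let $h$ be holomorphic near the closed disc, with $\|h'\|_\infty$ small. Then $\|\overline{h'}\partial\|_*\le C\|h'\|_\infty$, and the solutions of $(\bar\partial-\overline{h'}\partial)u=0$ are the holomorphic functions of $z+\overline{h(z)}$. So the case $s=0$ of Theorem 5.1 controls Hardy spaces under small Lipschitz deformations of the circle. This is the setting of Calderón's theorem on the Cauchy integral [Ca], and it explains why an argument like Lemma 4.2 appears.
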